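\documentclass[12pt]{article}
\usepackage{amsmath,amscd,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CF}{{\bf C}}
\newcommand{\KF}{{\bf K}}
\newcommand{\RF}{{\bf R}}
\newcommand{\TF}{{\bf T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tel}{Tel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Cartan Resolution and Direct Image\\ for Families of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eisenbud and Schreyer showed that the direct image complex of a coherent
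sheaf on projective space over a Noetherian ring can be read from a
resolution over an exterior algebra. Their proof passes through relative
Tate resolutions and a relative Beilinson monad.

We give a short direct proof, based on the presentation
$S[x^{-1}]=S[u]/(xu-1)$ of a localization. It provides an explicit map to
the \v Cech complex, and it works for any graded module of finite
regularity over any commutative ring.
\end{abstract}

\section*{Introduction}

Let $A$ be a commutative ring and let $M$ be a graded module over
$S=A[x_0,\dots,x_n]$. Consider the sheaf $\sF=\widetilde M$ and the projection
$$
\pi:\PP^n_A=\Proj S\longrightarrow \Spec A .
$$
The direct image $R\pi_*\sF$ is represented by a \v Cech complex, whose terms
are rarely finitely generated over $A$. When $A$ is Noetherian and $M$ is
finitely generated, Eisenbud and Schreyer \cite{ES} found a representative
that can be computed from syzygies over an exterior algebra. In this paper
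we prove their theorem by comparing the two complexes directly.

The statement requires a few definitions. Let $V$ be the dual of $S_1$, with
basis $e_0,\dots,e_n$ dual to the variables, and let $E=\Lambda V$, graded by
$\deg e_i=-1$. The Bernstein-Gel'fand-Gel'fand (BGG) complex of $M$ is the
complex of graded right $E$-modules
$$
\RF(M):\quad\cdots\to E\otimes M_d\to E\otimes M_{d+1}\to\cdots,
\qquad a\otimes m\mapsto\sum_i e_ia\otimes x_im,
$$
with $E\otimes M_d$ in cohomological degree $d$. The regularity of $M$ is
$$
\reg M=\sup\{d\mid \Tor^S_i(A,M)_{d+i}\neq0\hbox{ for some }i\}.
$$
An $E$-module is \emph{relatively projective} if it is a direct summand of
$E\otimes L$ for some $A$-module $L$. As in \cite{ES}, resolutions by such
modules are not required to split over $A$.

\begin{theorem}[Main Theorem]\label{main}
Let $s\geq\max(0,\reg M-1)$ be an integer, and let
$$
\TF:\quad\cdots\to T^{s-1}\to T^s\to0
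$$
be any graded resolution of
$P^s=\ker(E\otimes M_{s+1}\to E\otimes M_{s+2})$
by relatively projective $E$-modules. Then $(\TF\otimes_EA)_0$ is
quasi-isomorphic to $R\pi_*\sF$.
\end{theorem}

\begin{corollary}
For $s$ as above and all $i$, we have
$R^i\pi_*\sF\cong\Tor^E_{s-i}(P^s,A)_0$.
\end{corollary}

\begin{proof}
Apply the theorem to a graded free resolution.
\end{proof}

Theorem 0.1 of \cite{ES} is the case where $A$ is Noetherian, $M$ is finitely
generated and $s\geq\max(0,\reg M)$. The proof given there is the only one we
know over a general base. It uses a relative BGG correspondence to recover
$\sF$ from $P^s$, turns a Tate resolution into a Beilinson monad for $\sF$,
and pushes the monad forward using the cohomology of the bundles
$\Omega^p(p)$. The monad is of interest in itself, but none of these steps is
needed for Theorem \ref{main}. Nor do we use Serre's vanishing theorem, the
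cohomology of line bundles, or the description of regularity by local
cohomology.

Over a field the result goes back to Eisenbud, Fl\o ystad and Schreyer
\cite[Theorem 4.1]{EFS}, who used their theory of the linear part of a free
complex. Coand\u a \cite{Co} gave a proof by reduction to the cohomology of
line bundles. The closest approach to ours is that of Brown and Erman
\cite{BE1,BE2}, also over a field, who construct Tate resolutions on toric
varieties by applying the BGG functor to a \v Cech complex. To reach Theorem
\ref{main} by that route, one must still compare the resulting unbounded
complex with a resolution of $P^s$. We resolve the other argument of
$\TF\otimes_EA$ instead. The proof has two ingredients:
\begin{enumerate}
\item The extended \v Cech complex of a module is quasi-isomorphic to a
Koszul complex, its \emph{telescope}.
\item In degree $0$, the telescope \emph{is} the tensor product of the BGG
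complex with the Cartan resolution of $A$ over $E$.
\end{enumerate}

The first ingredient is known. The telescope comes from Greenlees and May
\cite{GM} (see also \cite{PSY}), and its description as a Koszul complex is
in Schenzel \cite{Sch}. Section \ref{telescope} contains the short proof,
which also gives the exactness of the Cartan resolution. Our contribution is
the second observation and the resulting proof of Theorem \ref{main}, in
Section \ref{proof}. Section \ref{examples} works out a family of bundles on
$\PP^1$ and shows that the bound on $s$ is sharp.

\medbreak
\noindent{\bf Notation:}
Unmarked tensor products are over $A$, and tensor products of complexes are
formed with direct sums. Subscripts on modules and complexes denote internal
degree, and $X[1]^p=X^{p+1}$. For $I=\{i_1<\dots<i_p\}$ we put
$x_I=x_{i_1}\cdots x_{i_p}$ and $e_I=e_{i_1}\cdots e_{i_p}$. We regard
$R\pi_*\sF$ as a complex of $A$-modules; since $\sF$ is quasi-coherent, it is
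represented by the \v Cech complex of the affine cover $\{x_i\neq0\}$
\cite[1.4.1]{EGA}. We will use two standard properties of bounded-above
complexes of flat modules:
\begin{itemize}
\item[(F1)] Tensoring with such a complex preserves quasi-isomorphisms
between arbitrary complexes.
\item[(F2)] A quasi-isomorphism between two such complexes remains one after
tensoring with any module.
\end{itemize}

\section{The Telescope and the Cartan Resolution}\label{telescope}

Let $U=A[u_0,\dots,u_n]$, with $\deg u_i=-1$. Let $\partial_i:U\to U$ be
the $A$-linear map that divides a monomial by $u_i$ if possible, and
otherwise sends it to $0$. The \emph{telescope} of a graded $S$-module $N$ is
the complex with terms $\Tel^p(N)=\Lambda^pV\otimes N\otimes U$ and
differential
$$
a\otimes m\otimes f\ \mapsto\
\sum_ie_ia\otimes x_im\otimes f-\sum_ie_ia\otimes m\otimes\partial_if .
$$
The \emph{extended \v Cech complex} of $N$ is
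$$
\CF(N):\quad 0\to N\to\bigoplus_{|I|=1}N[x_I^{-1}]
\to\bigoplus_{|I|=2}N[x_I^{-1}]\to\cdots,
$$
with $N$ in cohomological degree $0$. It is the tensor product over $S$ of
$N$ and the complexes $S\to S[x_i^{-1}]$.

\begin{proposition}\label{tel}
There is a quasi-isomorphism $\varphi:\Tel(N)\to\CF(N)$, preserving internal
degrees, given by
$$
\varphi(e_I\otimes m\otimes u^\alpha)=
\begin{cases}
m/(x_Ix^\alpha)\in N[x_I^{-1}]&\hbox{if $\alpha_j=0$ for all $j\notin I$;}\\
0&\hbox{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
For each $i$, consider the square
$$
\begin{CD}
S[u_i] @>{x_i-\partial_i}>> S[u_i]\\
@V{f\,\mapsto\, f(0)}VV @VV{g\,\mapsto\, x_i^{-1}g(x_i^{-1})}V\\
S @>>> S[x_i^{-1}].
\end{CD}
$$
The vertical maps are surjective, with kernels $(u_i)$ and $(x_iu_i-1)$. The
top map is given by
$$
1\mapsto x_i,\qquad u_ig\mapsto(x_iu_i-1)g .
$$
Hence the square commutes, and the top map takes the first kernel onto the
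second. It does so bijectively, since $x_iu_i-1$ has constant term $-1$ and
is thus a nonzerodivisor. The square is therefore a quasi-isomorphism between
its rows, which are complexes of flat $S$-modules in cohomological degrees
$0$ and $1$.

Tensor these $n+1$ maps with each other and with $N$, over $S$. By (F1) and
(F2) the result is a quasi-isomorphism. Its target is $\CF(N)$. In its
source, label by $e_I$ the copy of $N\otimes U$ for which the factors in
cohomological degree $1$ are those indexed by $I$. The signs in the tensor
product differential are those of left multiplication by the $e_i$, so the
source is $\Tel(N)$, and the map is $\varphi$.
\end{proof}

The case $N=A=S/(x_0,\dots,x_n)$ gives the classical Cartan resolution.

\begin{corollary}\label{cartan}
The left $E$-module $A$ has a graded free resolution $\KF$ with terms
$K^{-k}=E\otimes U_{-k}$, for $k\geq0$, and differential
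$$
a\otimes f\mapsto(-1)^{k-1}\sum_iae_i\otimes\partial_if
\qquad(f\in U_{-k}).
$$
\end{corollary}

\begin{proof}
The differentials of $\KF$ and $\Tel(A)$ both map $\Lambda^pV\otimes U_{-k}$
to $\Lambda^{p+1}V\otimes U_{1-k}$, and they agree there up to sign. So they
have the same cycles and boundaries. Moreover $\CF(A)=A$, and $\varphi$ is
the augmentation.
\end{proof}

\section{Regularity and BGG; Proof of Theorem \ref{main}}\label{proof}

Regularity enters only through the following familiar lemma; compare
\cite[Corollary 2.4]{EFS} and \cite[Theorem 2.4a]{ES}.

\begin{lemma}\label{reg}
The complex $\RF(M)$ is exact at $E\otimes M_d$ for $d>\reg M$.
\end{lemma}

\begin{proof}
The differential $\sum e_i\otimes x_i$ makes $\Lambda V\otimes S$ the Koszul
resolution of $A$ over $S$, with $i$-th term $\Lambda^{n+1-i}V\otimes S$.
Tensoring with $M$, we see that the homology of $\RF(M)$ at
$\Lambda^{n+1-i}V\otimes M_d$ is $\Tor_i^S(A,M)_{d+i}$.
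\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=M_{>s}$. We will show that there are quasi-isomorphisms
$$
\TF\otimes_EA\ \longleftarrow\ \TF\otimes_E\KF\ \longrightarrow\
(\RF(N)\otimes_E\KF)[1],
$$
and that the degree $0$ part of the last complex represents $R\pi_*\sF$.

The left arrow is induced by $\KF\to A$. If $T=E\otimes L$, then
$T\otimes_E\KF\to T\otimes_EA$ is the map $L\otimes\KF\to L$, which is a
quasi-isomorphism by (F2) over $A$. The same follows for summands of
$E\otimes L$, so for every $T^i$. Since $\TF$ and $\KF$ are bounded above,
the map of total complexes is a quasi-isomorphism.

The right arrow is induced by $T^s\to P^s\subset E\otimes M_{s+1}$. Since
$s+2>\reg M$, Lemma \ref{reg} shows that the only homology of $\RF(N)$ is
$P^s$, in cohomological degree $s+1$. Thus $\TF\to\RF(N)[1]$ is a
quasi-isomorphism, and (F1) applies.

Now $\RF(N)\otimes_E\KF=E\otimes N\otimes U$. If $a\in\Lambda^pV$,
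$m\in N_d$ and $f\in U_{-k}$, then $a\otimes m\otimes f$ has internal degree
$d-p-k$ and cohomological degree $d-k$. As $ae_i=(-1)^pe_ia$, its
differential is
$$
\sum_ie_ia\otimes x_im\otimes f
+(-1)^{d+(k-1)+p}\sum_ie_ia\otimes m\otimes\partial_if .
$$
In internal degree $0$ we have $d=p+k$, so the cohomological degree is $p$
and the sign is $-1$. In other words,
$$
(\RF(N)\otimes_E\KF)_0=\Tel(N)_0 .
$$
By Proposition \ref{tel}, this complex is quasi-isomorphic to $\CF(N)_0$.
Finally, $N_0=0$ because $s\geq0$, and $N[x_I^{-1}]=M[x_I^{-1}]$ for
$I\neq\emptyset$. Hence $\CF(N)_0[1]$ is the \v Cech complex of $\sF$, up to
the sign of its differential.
\end{proof}

The proof also gives a bounded representative of $R\pi_*\sF$, with a formula
for the corresponding \v Cech cochains.

\begin{corollary}\label{explicit}
With $s$ as in Theorem \ref{main}, put
$$
Z^q=\ker(\Lambda^{q+1}V\otimes M_{s+1}\to\Lambda^{q+2}V\otimes M_{s+2}),
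\qquad -1\leq q\leq n.
$$
Form the complex with $Z^q\otimes U_{q-s}$ in cohomological degree $q$ and
differential $z\otimes f\mapsto-\sum_ie_iz\otimes\partial_if$. Then $\varphi$
maps it quasi-isomorphically to the \v Cech complex of $\sF$.
\end{corollary}

\begin{proof}
We have $Z^q=(P^s)_{s-q}$. Up to renumbering, the complex is therefore the
subcomplex $(P^s[-s-1]\otimes_E\KF)_0$ of
$(\RF(N)\otimes_E\KF)_0=\Tel(N)_0$. The inclusion is a quasi-isomorphism by
(F1).
\end{proof}

\section{Examples}\label{examples}

In these examples $A\neq0$ and $n=1$.

\begin{example}[\bf Deformation of $\sO\oplus\sO(-2)$]
We revisit \cite[Example 5.1]{ES}. Fix $t\in A$, and let $M$ have generators
$g,m_0,m_1,m_2$ of degree $2$ and relations
$$
x_1m_0=x_0(m_1+tg),\qquad x_1m_1=x_0m_2 .
$$
These relations are independent over $S$, so $\reg M=2$ and we may take
$s=1$. Then $Z^{-1}=0$, the module $Z^0$ is free on
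$$
z_0=e_0\otimes m_0+e_1\otimes(m_1+tg),\qquad
z_1=e_0\otimes m_1+e_1\otimes m_2,
$$
and $Z^1=e_0e_1\otimes M_2\cong M_2$. The complex of Corollary
\ref{explicit} is the map $A^4\to A^4$ given by
$$
z_0u_0\mapsto-m_1-tg,\quad z_0u_1\mapsto m_0,\quad
z_1u_0\mapsto-m_2,\quad z_1u_1\mapsto m_1 .
$$
After splitting off an isomorphism of rank $3$, we are left with
$z_0u_0+z_1u_1\mapsto-tg$. Thus $R\pi_*\sF$ is represented by
$A\xrightarrow{\,t\,}A$, as found in \cite{ES}. Applying $\varphi$ gives the
\v Cech coboundary
$$
\frac{m_2}{x_1^2}-\frac{m_0}{x_0^2}=-t\,\frac{g}{x_0x_1}.
$$
\end{example}

\begin{example}[\bf The bound on $s$ is sharp]
Let $M=S(-2)$ and $s=0=\reg M-2$. Then $P^s=0$, although
$R^1\pi_*\sO(-2)=A$. Next let $M=S$ and $s=-1=\reg M-1$. Then
$P^s=\Lambda^2V$ has a free resolution concentrated in negative internal
degrees, so that $(\TF\otimes_EA)_0=0$, although $\pi_*\sO=A$. Thus neither
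of the two inequalities on $s$ in Theorem \ref{main} can be relaxed.
\end{example}

\end{document}
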